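\documentclass[preprint,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{An Exactly Solvable Time-Reversible Ergodic Map\\ and Its Multifractal Attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The 2015 Snook Prize problem asked for a time-reversible ergodic map, relevant to statistical
mechanics and preferably multifractal. We give a three-dimensional example that is real analytic
and can be solved exactly. It models an isokinetic particle in a field $E$, with collisions
governed by a Cat Map of stretching factor $\lambda$. For {\it every} $E>0$ we prove that a single
mixing steady state describes almost all orbits, and that attractor and repellor both fill the
phase space. We find the Lyapunov spectrum, the nonlinear current, and the information dimension
in closed form. The Kaplan-Yorke formula holds with no exceptional parameter values. For
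$E<\ln\lambda$ we determine the measure of every small ball, up to a constant factor. All the
R\'enyi dimensions then follow from the fluctuations of the dissipation. For isotropic scattering
those of low integer order are given by Legendre polynomials.
\end{abstract}

\maketitle

\section{Time-Reversible Steady States and Their Dimensions}

A thermostatted particle driven by a field obeys reversible equations of motion. Its phase volume
nevertheless shrinks, on the average, whichever way the equations are run. Simulations of the
Galton Board\cite{MHB} and of heat-conducting oscillators\cite{HH} show where the volume goes. It
collapses onto a fractal attractor that comes close to every state, as does its mirror image, the
repellor. The dimension lost in this collapse is a geometric measure of irreversibility. It is
usually estimated from the Lyapunov exponents, by the Kaplan-Yorke formula.\cite{KY}

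Hoover and Hoover\cite{HH} pointed out that the familiar discontinuous maps are poor likenesses of
such attractors. They asked for new time-reversible ergodic maps in two or three dimensions.
Piecewise-linear Baker Maps can be solved,\cite{HKP,Kum,TGD} but only by virtue of their cuts.
Patra's response to the challenge\cite{Patra} combines shears with a radial compression, and its
ergodicity and dimensions were studied numerically.

Two smooth constructions come closer to ours. Slipantschuk, Bandtlow, and Just\cite{SBJ} built
analytic Anosov maps from M\"obius factors, some of them reversible and compressible, and found
their resonances exactly. Chigarev, Kazakov, and Pikovsky\cite{CKP} drove a M\"obius circle map
with the Cat Map and explored the overlapping attractor and repellor numerically. Our map has their
architecture, with a different coupling.

In two dimensions Young's theorem\cite{Young} reduces the dimension to the entropy and the
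exponents. Chernov, Eyink, Lebowitz, and Sinai\cite{CELS} carried this out for the Galton Board in
weak fields, where the exponents are not known explicitly. In three or more dimensions the
Kaplan-Yorke formula can fail, notably for driven systems.\cite{KMY,GH} It then has to be proved
for the map at hand. Kaplan, Mallet-Paret, and Yorke\cite{KMY} did so for the box dimension of the
rough tori produced by an irreversible linear contraction driven by the Cat Map.

We know of no earlier {\it smooth, time-reversible, dissipative} map with a fractal steady state
whose Lyapunov spectrum and information dimension are both known in closed form. Here we supply
one. Its solution rests on complexification, an idea due to Herman.\cite{Herman} For isotropic
scattering our dissipation rate reproduces the exponent of Herman's matrix example, shown to be
exact by Avila and Bochi.\cite{AB} Holomorphic invariant sections are likewise a known
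tool.\cite{AK} The new step is to continue the attractor analytically {\it along the stable
direction}. Distance from the real axis then plays the part of resolution in phase space, and
L\"owner's lemma\cite{Pom} converts it into the measure of small boxes.

\section{A Smooth Galton-Board Map}

Fix an integer $a\ge2$, an anisotropy $-1<r<1$, and a field $E\ge0$. The particle moves in the plane
with unit speed and velocity $w=e^{i\theta}$. The scatterers are represented by a point $x=(q,p)$ of
the unit torus, which follows the Cat Map
$$
A(q,p)=\big(\,aq+p\,,\ (a^2-1)q+ap\,\big)\pmod 1\ .
$$
Its eigenvalues are $\lambda^{\pm1}$, with $\lambda=a+\sqrt{a^2-1}$.

Between collisions the isokinetic equation of motion is $\dot\theta=-E\sin\theta$. Over half a unit
of time its solution is the M\"obius map
$$
H(w)=\frac{w+\tau}{1+\tau w}\ ,\qquad \tau=\tanh(E/4)\ .
$$
A collision advances $x$ to $Ax$ and multiplies the velocity by $b(\chi(x))$, where
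$$
\chi(x)=e^{2\pi i\ell(x)}\ ,\qquad \ell(x)=(a-1)q+p\ ,\qquad b(z)=\frac{z+r}{1+rz}\ .
$$
The mean cosine of the scattering angle is $r$. Our map is the symmetric sequence of half flight,
collision, half flight:
\begin{equation}
{\cal M}(x,w)=\big(\,Ax\,,\ g_{\chi(x)}(w)\,\big)\ ,\qquad g_z(w)=H\big(\,b(z)H(w)\,\big)\ .
\label{map}
\end{equation}
It is a real-analytic diffeomorphism of the three-torus. We write $\xi=(x,w)$. The measures $dx$,
$d\xi$, and $d\omega$ (on the unit circle) are uniform, with total mass one.

Time reversal is ${\cal T}(q,p,w)=(q,-p,-w)$. On the $x$ torus ${\cal T}A{\cal T}=A^{-1}$ and
$\ell({\cal T}Ax)=-\ell(x)$. Also $H^{-1}(w)=-H(-w)$, and $b(\bar z)=1/b(z)$ when $|z|=1$. Hence
\begin{equation}
g_z^{-1}(w)=-g_{\bar z}(-w)\qquad(\,|z|=1\,)\ ,
\label{inv}
\end{equation}
and ${\cal TMTM}$ is the identity. This is the reversibility criterion of Ref.~\onlinecite{HH}.

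The {\it dissipation} in one step is $\sigma(\xi)=-\ln|\det D{\cal M}(\xi)|=\sigma(\chi(x),w)$, where
$$
\sigma(z,w)=-\ln|H'(w)|-\ln|H'(b(z)H(w))|\ .
$$
Because $\partial\dot\theta/\partial\theta=-E\cos\theta$, the dissipation is $E$ times the
particle's displacement along the field. For $|z|,|w|\le1$ the function $\sigma(z,w)$ is the real
part of a bounded holomorphic function, and $|\sigma|\le E$.

\section{Exact Results}

Let $\kappa$ be the larger root of
\begin{equation}
\kappa^2-(1+r)\cosh(E/2)\,\kappa+r=0\ ,\qquad\mbox{and put}\qquad\bar\sigma=2\ln\kappa\ .
\label{kappa}
\end{equation}
For $E>0$ the quadratic is negative at $\kappa=1$ and positive at $\kappa=e^{E/2}$, so that
$0<\bar\sigma<E$. Let $w_*$ be the fixed point of $g_0$ in $(-1,1)$. Denote the Poisson kernel by
$P(\alpha,\omega)=(1-|\alpha|^2)/|\omega-\alpha|^2$.

\medskip\noindent
{\bf Theorem 1 (steady state).} {\it For every $E>0$ there is an invariant probability measure $\mu$
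with the following properties.

(a) The system $({\cal M},\mu)$ is Bernoulli, hence ergodic and mixing. Time averages of continuous
functions converge to their $\mu$ averages for Lebesgue-almost every initial point. Every
absolutely continuous ensemble converges weakly to $\mu$.

(b) The Lyapunov exponents are $\ln\lambda$, $-\bar\sigma$, and $-\ln\lambda$. The current is
$\bar\sigma/E$. The velocity has the density $P(w_*,\cdot\,)$.

(c) The attractor $\mu$ and the repellor ${\cal T}_*\mu$ are mutually singular, and each gives
positive measure to every nonempty open set.

For $E=0$ and $r\ne0$ the volume $d\xi$ is invariant and Bernoulli.}

\medskip
Equation (\ref{kappa}) gives Ohm's law in weak fields, with conductivity $(1+r)/[4(1-r)]$.

\medskip\noindent
{\bf Theorem 2 (information dimension).} {\it For every $E>0$, and for $\mu$-almost every $\xi$,
\begin{equation}
\lim_{\delta\to0}\frac{\ln\mu(B(\xi,\delta))}{\ln\delta}=D_1=
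\max\Big\{\,2\,,\ 3-\frac{\bar\sigma}{\ln\lambda}\,\Big\}\ .
\label{D1}
\end{equation}}

\noindent
Here $B(\xi,\delta)$ is the ball of radius $\delta$. The limit is therefore also the information
dimension,\cite{Young} and (\ref{D1}) is exactly the Kaplan-Yorke value. The support has dimension
$D_0=3>D_1$, so the attractor is multifractal at every field.

For the finer structure divide the torus into cubes of side $\delta$. The R\'enyi dimensions
are\cite{HP}
$$
D_s=\lim_{\delta\to0}\frac{\ln\sum\mu(\mbox{cube})^s}{(s-1)\ln\delta}\qquad(\,s\ne1\,)\ .
$$
Let $\Sigma_n=\sum_{j=0}^{n-1}\sigma\circ{\cal M}^j$ be the dissipation in $n$ steps. An initially
uniform ensemble has, after $n$ steps, the density $\rho_n=\exp(\Sigma_n\circ{\cal M}^{-n})$. The
notation $f\asymp g$ means that $f/g$ lies between two positive constants. These, and all the
constants $C$ below, may depend on $a$, $r$, $E$, and $s$, but not on the point or the scale.

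\medskip\noindent
{\bf Theorem 3 (multifractal spectrum).} {\it Let $0<E<\ln\lambda$.

(a) For every point $\xi$ and every $n\ge0$,
\begin{equation}
\mu(B(\xi,\lambda^{-n}))\asymp\lambda^{-3n}\rho_n(\xi)\ .
\label{ball}
\end{equation}

(b) For every real $s$ the limit $\Lambda(s)=\lim n^{-1}\ln\int e^{-s\Sigma_n}d\xi$ exists, and
\begin{equation}
\Lambda(s)=\Lambda(1-s)\ ,\qquad D_s=3-\frac{\Lambda(s)}{(s-1)\ln\lambda}\ ,\qquad
D_{\pm\infty}=3\mp\frac{E}{\ln\lambda}\ .
\label{Ds}
\end{equation}

(c) If $r=0$ and $k$ is an integer with $1\le k\le2a-2$, then
\begin{equation}
D_{k+1}=3-\frac{\ln{\cal P}_k(\cosh E)}{k\ln\lambda}\ ,\qquad
D_{-k}=3+\frac{\ln{\cal P}_k(\cosh E)}{(k+1)\ln\lambda}\ ,
\label{Leg}
\end{equation}
where ${\cal P}_k$ is the Legendre polynomial.

The estimate (\ref{ball}) is false for every $E>\ln\lambda$.}

\medskip
Part (a) is a {\it pointwise} Kaplan-Yorke formula. If the past of $\xi$ has mean dissipation
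$\gamma$, then the local dimension at $\xi$ is $3-\gamma/\ln\lambda$. For $r=0$ the information and
correlation dimensions are
$$
D_1=3-\frac{2\ln\cosh(E/2)}{\ln\lambda}\ ,\qquad D_2=3-\frac{\ln\cosh E}{\ln\lambda}
\qquad(\,E<\ln\lambda\,)\ .
$$
The remaining sections prove these statements. Until Section VIII we assume $E>0$.

\section{The Attractor as a Boundary Value}

Let $d$ be the hyperbolic distance in the open unit disk, with line element $2|dw|/(1-|w|^2)$. For
$|z|\le1$ the map $g_z$ does not increase $d$, and for $|z|=1$ it is an isometry. We shall use
\begin{equation}
d(0,g_z(w))\le d(0,w)+E\ ,\qquad P(\alpha,\omega)\le e^{d(\alpha,\alpha')}P(\alpha',\omega)\ .
\label{harn}
\end{equation}
The first holds because $H$ moves the origin by $E/2$. The second is Harnack's inequality. From
$1-|H(w)|^2=|H'(w)|(1-|w|^2)$ and $|b(z)|\le1$ we also get
\begin{equation}
1-|g_z(w)|^2\ge e^{-\sigma(z,w)}(1-|w|^2)\ ,\qquad\mbox{with equality if }|z|=1\ .
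\label{edge}
\end{equation}

The eigenvectors of $A$ are $(1,\mp\sqrt{a^2-1})$, on which $\ell$ takes the nonzero values
$\lambda^{\mp1}-1$. Scale them to a stable vector $v$ and an unstable vector $v'$ with
$2\pi\ell(v)=2\pi\ell(v')=1$. The past collisions at $x$ are described by
$z_j=z_j(x)=\chi(A^{-j}x)$, and
\begin{equation}
z_j(x+tv+uv')=z_j(x)\exp\,[\,i(\lambda^jt+\lambda^{-j}u)\,]\ .
\label{shift}
\end{equation}
In particular ${\cal M}^n(A^{-n}x,w)=(x,\,g_{z_1}\circ\cdots\circ g_{z_n}(w))$.

Now give the stable displacement $t$ a positive imaginary part. {\it All} the $z_j$ move into the
disk together. For ${\rm Im}\,\zeta>0$ define
$$
\Theta_x(\zeta)=\lim_{n\to\infty}g_{z_1e^{i\lambda\zeta}}\circ g_{z_2e^{i\lambda^2\zeta}}\circ
\cdots\circ g_{z_ne^{i\lambda^n\zeta}}(0)\ .
$$
To see that the limit exists, fix $r_1$ with $|r|<r_1<1$. For small $|z|$ we have $|b(z)|\le r_1$.
Then $g_z$ sends the disk into a fixed compact subset, and contracts $d$ by a factor at most $r_1$.
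Convergence is therefore uniform in $x$ and in each half plane ${\rm Im}\,\zeta\ge y>0$. On each
such half plane the values stay in a compact subset of the disk. The limit is holomorphic in
$\zeta$, continuous in $(x,\zeta)$, and tends uniformly to $w_*$ as ${\rm Im}\,\zeta\to\infty$. By
construction
\begin{equation}
\Theta_{x+tv}(\zeta)=\Theta_x(\zeta+t)\ ,\qquad
\Theta_{Ax}(\zeta/\lambda)=g_{\chi(x)e^{i\zeta}}(\Theta_x(\zeta))\ .
\label{rec}
\end{equation}
Fatou's theorem, Fubini's theorem, and the first of these identities show that
$$
m(x)=\lim_{y\downarrow0}\Theta_x(iy)
$$
exists for almost every $x$. The second gives $m(Ax)=g_{\chi(x)}(m(x))$.

\medskip\noindent
{\bf Averages.} Let $F(z,w)$ be holomorphic near the closed bidisk. The function
$\int F(\chi(x)e^{i\zeta},\Theta_x(\zeta))\,dx$ is holomorphic in $\zeta$. By (\ref{rec}) it does
not depend on ${\rm Re}\,\zeta$, so it is constant. Comparing its limits at $\zeta=0$ and
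$\zeta=i\infty$ gives
\begin{equation}
\int m(x)^k\,dx=w_*^k\quad(\,k\ge0\,)\ ,\qquad\int\sigma(\chi(x),m(x))\,dx=\sigma(0,w_*)\ .
\label{mean}
\end{equation}
To evaluate the last quantity put $c=\cosh(E/2)$, $c'=\sinh(E/2)$, and $\tilde w=H(w_*)$. Then
$$
(H\circ H)(w)=\frac{cw+c'}{c'w+c}\ ,\qquad\tilde w=(H\circ H)(r\tilde w)\ .
$$
With $\kappa=c+c'r\tilde w>0$ the chain rule gives $\sigma(0,w_*)=2\ln\kappa$. The vector
$(1,\tilde w)$ is an eigenvector, with eigenvalue $\kappa$, of the matrix with rows $(c,c'r)$ and
$(c',cr)$. So $\kappa$ solves (\ref{kappa}). It is the larger root, because the multiplier
$g_0'(w_*)=r/\kappa^2$ has modulus less than one. Thus $\sigma(0,w_*)=\bar\sigma$.

\medskip\noindent
{\bf The graph of $m$ lies in the phase space.} The set where $|m|<1$ is invariant under $A$, so its
measure is zero or one. Suppose it were one. The equality in (\ref{edge}) and the ergodic theorem
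would give $1-|m(A^nx)|^2=e^{-n\bar\sigma+o(n)}\to0$ almost everywhere, contradicting Poincar\'e
recurrence. Hence $|m|=1$ almost everywhere.

\medskip\noindent
{\bf Proof of Theorem 1(a,b).} Let $\mu$ be the image of $dx$ under $x\mapsto(x,m(x))$. It is
invariant, and $({\cal M},\mu)$ is isomorphic to the Cat Map. It is therefore
Bernoulli,\cite{Katz} with entropy $\ln\lambda$. The matrix $D{\cal M}$ is block triangular, so
(\ref{mean}) proves all of (b).

Write ${\cal M}^n(x,w)=(A^nx,\Gamma_n(w))$. For almost every $x$ we have
$|\Gamma_n'(m(x))|=e^{-n\bar\sigma+o(n)}$. Since $\int|\Gamma_n'|\,d\omega=1$, Markov's inequality
and the Borel-Cantelli lemma give $|\Gamma_n'(w)|\le n^2$ for almost every $w$ and all large $n$.
Any M\"obius map satisfies
$$
|\Gamma(w)-\Gamma(w')|^2=|\Gamma'(w)|\,|\Gamma'(w')|\,|w-w'|^2\ .
$$
Thus $|\Gamma_n(w)-m(A^nx)|\to0$ for almost every $(x,w)$. Almost every orbit is asymptotic to the
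orbit on the graph above the same $x$. The ergodicity and mixing of $A$ now give the convergence
of time averages and of ensembles. $\square$

\section{Attractor and Repellor Fill the Phase Space}

Call $x$ {\it good} if $|m(x+tv)|=1$ for almost every real $t$. The good points have full measure
and form a union of stable lines. So almost every point of {\it each} unstable segment is good.

For a good point $x$ and an arc $J$ of the unit circle put
$$
S=\{\,t:\ m(x+tv)\in J\,\}\ ,\qquad h(\zeta)=\int_JP(\Theta_x(\zeta),\omega)\,d\omega\ .
$$
The function $h$ is bounded and harmonic. By the Riesz uniqueness theorem $m(x+tv)$ is an endpoint
of $J$ only for a null set of $t$. The boundary values of $h$ are therefore one on $S$ and zero off
$S$, almost everywhere. So $h$ is the Poisson integral of the indicator function of $S$. This is
L\"owner's lemma.\cite{Pom} In particular
\begin{equation}
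h(iy)=\frac1\pi\int_S\frac{y\,dt}{t^2+y^2}\ ,\qquad\mbox{whence}\qquad
|S\cap[-y,y]|\le2\pi y\,h(iy)\ .
\label{low}
\end{equation}

\medskip\noindent
{\bf Proof of Theorem 1(c).} Reversibility gives $\sigma\circ{\cal T}=-\sigma\circ{\cal M}^{-1}$.
The ergodic measures $\mu$ and ${\cal T}_*\mu$ thus have different mean dissipations,
$\pm\bar\sigma$, and are mutually singular.

Suppose some nonempty open set had $\mu$ measure zero. There would be a good $x$, an open arc $J$,
and an open interval $I$ with $S\cap I$ null. Then $h(\zeta)\to0$ as $\zeta$ approaches $I$, which
forces $|\Theta_x(\zeta)|\to1$. By Schwarz reflection $\Theta_x$ continues analytically across $I$.
Its values on $I$ lie on the unit circle and avoid $J$.

Put $W_n(\zeta)=\Theta_{A^{-n}x}(\lambda^n\zeta)$. By (\ref{rec}),
$$
W_{n-1}(\zeta)=H\big(\,b(z_ne^{i\lambda^n\zeta})\,H(W_n(\zeta))\,\big)\ .
$$
Solving for $W_n$ shows, by induction, that each $W_n$ is analytic and unimodular on $I$. Since
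$|W_n|<1$ above $I$, the Cauchy-Riemann equations show that $\arg W_n$ is nondecreasing along $I$.
Both $b$ and $H$ are orientation-preserving homeomorphisms of the circle. So $W_{n-1}$ makes a full
turn along $I$ whenever either $W_n$ or $b(z_ne^{i\lambda^nt})$ does. The latter does for large
$n$. Descending to $n=0$ we find that $\Theta_x$ makes a full turn, and so meets $J$. This
contradiction proves that $\mu$, and with it ${\cal T}_*\mu$, has full support. $\square$

\section{The Information Dimension at Every Field}

Put $y_n=\lambda^{-n}$. It is convenient to replace balls by the comparable boxes
$$
Q(\xi,\delta)=\{\,(x+tv+uv',\,we^{i\phi}):\ |t|,|u|,|\phi|\le\delta\,\}\ .
$$
The projection of $\mu$ on the $x$ torus is uniform, so that
\begin{equation}
\mu(Q(\xi,\delta))\le C\delta^2\ .
\label{two}
\end{equation}
The lower local dimension is thus at least $2$.

\medskip\noindent
{\bf The lower bound $3-\bar\sigma/\ln\lambda$.} Define
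$\sigma_k(x)=\sigma(\chi(x)e^{-y_k},\Theta_x(iy_k))$. Iterating (\ref{edge}) and (\ref{rec}) gives
$$
-\ln\big(1-|\Theta_x(iy_n)|^2\big)\le C+\sum_{j=1}^n\sigma_{n-j}(A^{-j}x)\ .
$$
The $\sigma_k$ are bounded and converge almost everywhere to $\sigma(\chi,m)$. For fixed $K$, bound
all but the last $K$ terms by the function $\sup_{k\ge K}\sigma_k$ and apply the ergodic theorem.
Letting $K\to\infty$, we find that the sum is at most $n\bar\sigma+o(n)$ almost everywhere.

Fix $\epsilon>0$. Let $X_N$ be the set of good points with
$1-|\Theta_x(iy_n)|^2\ge e^{-n(\bar\sigma+\epsilon)}$ for all $n\ge N$. These sets increase to a
set of full measure. Let $\mu_N$ be $\mu$ restricted to $x\in X_N$.

Consider a box $Q(\xi,y_n/2)$ with $n\ge N$, and let $J$ be its arc of velocities. Slice its base
into stable segments. A segment that contains a point $x'$ of $X_N$ lies within $x'+[-y_n,y_n]v$.
Apply (\ref{low}) at $x'$, with $P(\alpha,\omega)\le4/(1-|\alpha|^2)$. The part of the segment on
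which $m\in J$ has length at most $Cy_n^2e^{n(\bar\sigma+\epsilon)}$. Integrating over the unstable
coordinate gives
$$
\mu_N(Q(\xi,y_n/2))\le Cy_n^3\,e^{n(\bar\sigma+\epsilon)}\ .
$$
By the Besicovitch density theorem $\mu_N(Q(\xi,\delta))/\mu(Q(\xi,\delta))\to1$ at
$\mu_N$-almost every $\xi$. Letting $N\to\infty$ and $\epsilon\to0$ shows that the lower local
dimension is at least $3-\bar\sigma/\ln\lambda$ almost everywhere.

\medskip\noindent
{\bf The upper bound.} We use Theorems C$'$ and F of Ledrappier and Young.\cite{LY} For an ergodic
measure of a $C^2$ diffeomorphism of a compact manifold, with nonzero exponents $\lambda_i$, they
give numbers $\gamma_i$ with three properties. Each $\gamma_i$ lies between zero and the
multiplicity of $\lambda_i$. The entropy equals both $\sum_{\lambda_i>0}\gamma_i\lambda_i$ and
$\sum_{\lambda_i<0}\gamma_i|\lambda_i|$. The upper local dimension is at most $\sum\gamma_i$ almost
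everywhere.

Our entropy is $\ln\lambda$. So $\gamma_1=1$ and $\gamma_2\bar\sigma+\gamma_3\ln\lambda=\ln\lambda$,
with $0\le\gamma_2\le1$. Therefore
$$
\gamma_1+\gamma_2+\gamma_3=2+\gamma_2\Big(1-\frac{\bar\sigma}{\ln\lambda}\Big)\le
\max\Big\{\,2\,,\ 3-\frac{\bar\sigma}{\ln\lambda}\,\Big\}\ .
$$
If $\bar\sigma=\ln\lambda$ the negative exponents merge and the sum is $2$. The upper and lower
bounds agree, which proves Theorem 2. $\square$

\section{The Multifractal Spectrum}

In this section $e^E<\lambda$. Put $\alpha_n(x)=g_{z_1}\circ\cdots\circ g_{z_n}(0)$. A M\"obius
automorphism of the disk carries $d\omega$ to the Poisson kernel based at the image of the origin.
Hence
$$
\rho_n(x,w)=P(\alpha_n(x),w)\ .
$$

\medskip\noindent
{\bf Lemma.} {\it If $|z_j|=1$, $|z_j'|\le1$, and $|z_j'-z_j|\le R\lambda^{j-n}$ for
$1\le j\le n$, then}
$$
d\big(\,g_{z_1'}\circ\cdots\circ g_{z_n'}(0)\,,\ g_{z_1}\circ\cdots\circ g_{z_n}(0)\,\big)\le CR\ .
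$$

\noindent
{\bf Proof.} Replace $z_j$ by $z_j'$ one at a time, in the order $j=1,2,\dots,n$. The outer maps do
not increase $d$. The $j$th replacement thus moves the result by at most $d(b(z_j')W,b(z_j)W)$,
where $W=H\circ g_{z_{j+1}}\circ\cdots\circ g_{z_n}(0)$. By (\ref{harn}),
$d(0,W)\le E(n-j+1)$. The straight segment joining the two points stays in $|w|\le|W|$, so their
distance is at most
$$
\frac{2\,|b(z_j')-b(z_j)|}{1-|W|^2}\le CR\,(e^E/\lambda)^{n-j}\ .
$$
Summing the geometric series finishes the proof. $\square$

\medskip\noindent
{\bf Proof of Theorem 3(a).} Since $\rho_{n+1}\asymp\rho_n$ we may take $n$ large and work with
boxes. Let $x'=x+uv'$ with $|u|\le y_n$. By (\ref{shift}) and (\ref{rec}),
$$
\Theta_{x'}(iy_n)=g_{z_1'}\circ\cdots\circ g_{z_n'}\big(\Theta_{A^{-n}x'}(i)\big)\ ,\qquad
z_j'=z_j\exp(\,i\lambda^{-j}u-\lambda^{j-n}\,)\ .
$$
The point $\Theta_{A^{-n}x'}(i)$ lies within a bounded distance of the origin. The Lemma gives
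\begin{equation}
d\big(\Theta_{x'}(iy_n),\alpha_n(x)\big)\le C\ .
\label{close}
\end{equation}
Let $J=\{we^{i\phi}:|\phi|\le y_n\}$. A rotation through an angle $|\phi|\le y_n$ moves
$\alpha_n(x)$ by at most $Cy_ne^{En}\le C$. Harnack's inequality now shows that, for good $x'$, the
function $h$ belonging to $x'$ and $J$ satisfies
\begin{equation}
h(iy_n)\asymp y_n\,\rho_n(\xi)\ .
\label{hsize}
\end{equation}
Insert this in (\ref{low}) and integrate over $u$. The result is the upper bound
$\mu(Q(\xi,y_n))\le Cy_n^3\rho_n(\xi)$.

For the lower bound we show that distant parts of $S$ contribute little to $h(iy_n)$. We claim that
\begin{equation}
h(i\lambda^ky_n)\le Ce^{Ek}\,h(iy_n)\qquad(\,k\ge0\,)\ .
\label{grow}
\end{equation}
For $k\le n$, use (\ref{close}) at the scales $y_n$ and $y_{n-k}$, together with
$d(\alpha_{n-k},\alpha_n)\le Ek$. For $k>n$ the point $\Theta_{x'}(i\lambda^ky_n)$ is within a
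bounded distance of the origin, while $d(0,\alpha_n)\le En$. In both cases
$d(\Theta_{x'}(i\lambda^ky_n),\Theta_{x'}(iy_n))\le C+Ek$. Harnack's inequality gives (\ref{grow}).

Write $y=y_n$. By (\ref{low}) and (\ref{grow}), the part of $S$ with
$\lambda^ky<|t|\le\lambda^{k+1}y$ contributes to $h(iy)$ at most
$$
\frac{|S\cap[-\lambda^{k+1}y,\lambda^{k+1}y]|}{\pi\lambda^{2k}y}\le
2\lambda^{1-k}h(i\lambda^{k+1}y)\le C(e^E/\lambda)^k\,h(iy)\ .
$$
Choose $K$, independent of $\xi$ and $n$, so that the terms with $k\ge K$ add up to at most
$h(iy)/2$. The other half must come from $|t|\le\lambda^Ky$, where the Poisson kernel is at most
$1/(\pi y)$. Thus
$$
|S\cap[-\lambda^Ky,\lambda^Ky]|\ge\frac\pi2\,y\,h(iy)\ .
$$
Use (\ref{hsize}) and integrate over $|u|\le y_n$. This gives
$$
\mu(Q(\xi,y_{n-K}))\ge C^{-1}y_n^3\rho_n(\xi)\asymp y_{n-K}^3\,\rho_{n-K}(\xi)\ ,
$$
which completes the proof of (\ref{ball}).

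The point $\xi_0=(q,p,w)=(0,0,1)$ is fixed by ${\cal M}$, and $\rho_n(\xi_0)=e^{En}$. For
$E>\ln\lambda$ the estimate (\ref{ball}) at $\xi_0$ would contradict (\ref{two}). $\square$

\medskip\noindent
{\bf Proof of Theorem 3(b).} Let $Z_n(s)=\int\rho_n^s\,d\xi$. The change of variables
$\xi\to{\cal M}^n\xi$ gives $Z_n(s)=\int e^{(s-1)\Sigma_n}d\xi$. Reversibility gives
$\rho_n\circ{\cal T}=e^{-\Sigma_n}$. Therefore
$$
Z_n(s)=\int e^{-s\Sigma_n}d\xi=Z_n(1-s)\ ,
$$
which is the Evans-Searles symmetry.\cite{ES}

Take cubes of side $\delta\asymp y_n$. Each contains a ball of radius comparable to $\delta$, and
lies in such a ball about any of its points. By (\ref{ball}), $\rho_n$ varies by a bounded factor
on each cube, and $\mu(\mbox{cube})\asymp\delta^3\rho_n$. Hence
$$
\sum\mu(\mbox{cube})^s\asymp\delta^{3(s-1)}Z_n(s)\ .
$$
The formula for $D_s$ follows once the limit $\Lambda(s)$ is known to exist. By symmetry we may
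take $s\ge1/2$.

Let $d_n(x)=d(0,\alpha_n(x))\le En$ and $f_n=e^{(s-1)d_n}$. At an angle $\phi\in[-\pi,\pi]$ from the
direction of $\alpha_n$ the Poisson kernel is comparable to $e^{-d_n}/(e^{-2d_n}+\phi^2)$. It
follows that
$$
C^{-1}f_n\le\int P(\alpha_n,\omega)^s\,d\omega\le C(1+d_n)f_n\ .
$$
So it is enough to show that $n^{-1}\ln Y_n$ converges, where $Y_n=\int f_n\,dx$.

Choose $R$ so that the parallelogram $\{tv+uv':|t|,|u|\le R\}$ covers the torus. It does so with
bounded multiplicity. The Lemma gives $f_n(x+tv)\asymp f_n(x)$ for $|t|\le Ry_n$. By (\ref{inv}) we
also have $d_n=d(0,g_{\bar z_n}\circ\cdots\circ g_{\bar z_1}(0))$. Applied to this reversed
product, the Lemma gives $f_n(x+uv')\asymp f_n(x)$ for $|u|\le R$. Now translate $x$ by $y_ntv$ and
average over $|t|\le R$:
$$
\int f_n(x)f_k(A^{-n}x)\,dx\asymp\int f_n(x)\int_{-R}^R\!\int_{-R}^R
f_k(A^{-n}x+tv+uv')\,dt\,du\,dx\asymp Y_nY_k\ .
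$$
The triangle inequality gives $d_{n+k}(x)\le d_n(x)+d_k(A^{-n}x)$. Thus $Y_{n+k}\le CY_nY_k$ for
$s\ge1$, and $Y_{n+k}\ge C^{-1}Y_nY_k$ for $s\le1$. Fekete's lemma supplies the limit, which is
finite because $d_n\le En$.

Finally, $\rho_n\le e^{En}$ everywhere, and $\rho_n\asymp e^{En}$ on the cube containing $\xi_0$. So
$sE-3\ln\lambda\le\Lambda(s)\le sE$ for $s>0$. This gives $D_{+\infty}$, and the symmetry gives
$D_{-\infty}$. $\square$

\medskip\noindent
{\bf Proof of Theorem 3(c).} For $r=0$ the map $\Gamma_n$ is represented by a product of matrices.
Each collision variable $\chi_j=\chi(A^jx)$, $0\le j<n$, enters once, through the factor
${\rm diag}(\chi_j,1)$. Normalize the matrix of $H$ to have determinant one. Then
$e^{\Sigma_n}=|\Gamma_n'(w)|^{-1}$ is the squared modulus of a polynomial of degree at most one in
each $\chi_j$. So $e^{k\Sigma_n}$ is a sum of monomials $\prod\chi_j^{n_j}$ with $|n_j|\le k$.

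Such a monomial averages to zero over $x$ unless $\sum n_j\,\ell\circ A^j=0$. Evaluated on $v'$,
this condition gives $\sum n_j\lambda^j=0$. Because $k\le2a-2<\lambda-1$, the highest nonzero term
would exceed the sum of all the others. So every $n_j$ vanishes.

The average is therefore the same as if the $\chi_j$ were independent and uniform. In that case the
initial velocity and the $n$ velocities just after the collisions are independent and uniform too.
There are two half flights and $n-1$ full flights. For a full flight
$|(H\circ H)'(e^{i\theta})|^{-1}=\cosh E+\sinh E\cos\theta$. By Laplace's integral the mean of its
$k$th power is ${\cal P}_k(\cosh E)$. Hence
$$
Z_n(-k)={\cal P}_k(\cosh(E/2))^2\ {\cal P}_k(\cosh E)^{n-1}\ .
$$
Thus $\Lambda(-k)=\Lambda(k+1)=\ln{\cal P}_k(\cosh E)$, and (\ref{Ds}) gives (\ref{Leg}). $\square$

\section{Ergodicity at Equilibrium}

At $E=0$ the map is ${\cal M}(x,w)=(Ax,b(\chi(x))w)$, which preserves volume. If $r=0$ it conserves
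$we^{-2\pi iq}$. We show that any anisotropy $r\ne0$ makes it Bernoulli.

Expand an $L^2$ eigenfunction as $\sum F_k(x)w^k$. Because $A$ is mixing, $F_0$ is constant.
Suppose that $F_k\ne0$ for some $k\ne0$. Then
$$
F_k(Ax)\,b(\chi(x))^k=\mbox{constant}\times F_k(x)\ ,
$$
and by ergodicity we may take $|F_k|=1$. Liv\v sic's theorem\cite{Liv} states that a measurable
circle-valued solution of such an equation, with H\"older data over a hyperbolic toral
automorphism, agrees almost everywhere with a continuous one. So $F_k$ is a character of the torus
times $e^{iU}$, with $U$ real and continuous.

Write $b(\chi)=\chi e^{i\psi}$, where $\psi=-2\,{\rm Im}\ln(1+r\chi)$. Lift the equation for the
phases to the plane. Its linear and periodic parts must balance separately, so that
$$
U-U\circ A=k\psi+\mbox{constant}\ .
$$
Let $U_j$ and $\psi_j$ be the Fourier coefficients at the distinct characters $\chi\circ A^j$. Then
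$U_j-U_{j-1}=k\psi_j$, and $U_j\to0$ as $j\to\pm\infty$. The Fourier series of $\psi$ contains only
powers of $\chi$. For $j\ne0$ the character $\chi\circ A^j$ is not such a power, because $A^j$ has
irrational eigenvalues. So $\psi_j=0$ for $j\ne0$, while $\psi_0=ir$. Summing over $j$ gives
$0=ikr$, a contradiction.

The map is thus weakly mixing. By Rudolph's theorem\cite{Rud} a weakly mixing compact-group
extension of a Bernoulli shift is Bernoulli. This completes the proof of Theorem 1. $\square$

\section{Summary and Remaining Problems}

The map (\ref{map}) meets the requirements of the 2015 problem without any cuts. It is analytic and
time-reversible. For $r\ne0$ it is ergodic both at and away from equilibrium. Its current, its
exponents, and its information dimension are elementary functions of the field.

Two thresholds appear. At $\bar\sigma=\ln\lambda$ the information dimension reaches $2$, where it
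remains in all stronger fields. At the weaker field $E=\ln\lambda$ the {\it most} dissipative orbit
reaches local dimension $2$, and beyond it the pointwise formula (\ref{ball}) fails. We have not
found the general $D_s$ for $E\ge\ln\lambda$, nor the Hausdorff dimensions of the sets of given
local dimension. Our solution also uses the fact that the particle does not act back on the
scatterers. It does not decide the ergodicity of the conducting oscillator of
Ref.~\onlinecite{HH}. It does provide smooth reversible attractors with known dimensions, against
which the box-counting methods used for such flows can be tested.

\end{document}
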